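\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\pd}{\dim_{\mathrm{P}}}
\newcommand{\ld}{\dim_{\mathrm{L}}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\lb}{\underline{\dim}_{\mathrm{B}}\,}
\newcommand{\ub}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

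\begin{document}

\title{On the Hausdorff, packing and box dimensions of microsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small a microset can be and how the various dimensions of microsets constrain one another. We prove that a compact set of lower dimension $s$ has a microset carrying a probability measure with $\mu(B(x,r))\ge r^s$, where the constant $1$ is optimal. We then characterise the joint range of the Hausdorff, lower box and upper box dimensions over the microsets of a compact set. Finally, we show that the sets of Hausdorff, lower box, packing and upper box dimensions of microsets can be prescribed independently, provided they have a common minimum and maximum, and we determine which sets occur. For packing dimension they are the $\Stwo$ sets with a minimum and a maximum. In particular they need not be analytic, which settles a case left open by Balka, Elekes and Kiss.
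\end{abstract}

\maketitle

\section{Introduction}

The microsets of a compact set $F\subset\R^d$, introduced by Furstenberg \cite{Fu}, are the limits of its magnifications seen through the unit cube. Those which meet the open cube form the gallery $\G_F$. The largest Hausdorff dimension found in the gallery is the Assouad dimension $\ad F$; see \cite{Fu,KOR}. Fraser, Howroyd, K\"aenm\"aki and Yu \cite[Theorem 1.1]{FHKY} identified the other extreme as the lower dimension:
\begin{equation}\label{eq:FHKY}
\ld F=\min_{E\in\G_F}\hd E=\min_{E\in\G_F}\ub E .
\end{equation}
They also realised every $\mathcal F_\sigma$ subset of $[0,d]$ with a minimum and a maximum as $\{\hd E:E\in\G_F\}$. Both results have since been strengthened, in \cite{BOR} and \cite{BEK} respectively, and we go further in both directions.

Fix a norm on $\R^d$, with closed balls $B(x,r)$. A \emph{centred microset} of $F$ is a Hausdorff limit of sets $\lambda_n(F-x_n)\cap B(0,1)$ with $x_n\in F$ and $\lambda_n\to\infty$. Balka, Orgov\'anyi and Rutar \cite{BOR} improved \eqref{eq:FHKY} by finding a centred microset whose packing pre-measure satisfies $\mathcal P^s_0(E)\le 257^s$, where $s=\ld F$. Our first result gives the sharp form of this estimate.

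\begin{thm}\label{thm:small}
Let $F\subset\R^d$ be non-empty and compact and let $s=\ld F$. For any norm on $\R^d$, there are a centred microset $E$ of $F$ and a Borel probability measure $\mu$ on $E$ such that
\begin{equation}\label{eq:anti}
\mu(B(x,r))\ge r^s\qquad\text{whenever $x\in E$ and $0<r\le 1-\|x\|$.}
\end{equation}
Moreover, for every $C>2$ there is a centred microset $E'$ of $F$ with $\mathcal P_0^s(E')\le C^s$.
\end{thm}

Taking $x=0$ and $r=1$ shows that there is no set $F$ for which the constant $1$ in \eqref{eq:anti} can be increased. The number $2$ cannot be lowered either; see Section \ref{sec:small}. For the maximum norm, $E'$ is homothetic to a member of $\G_F$ and $\ub E'\le s$, so we recover the existence of the minimiser in \eqref{eq:FHKY}.

We next ask what happens between the two extremes. Balka, Elekes and Kiss \cite{BEK} proved that, for any one of the Hausdorff, lower box and upper box dimensions, the possible sets of values over a gallery are the analytic subsets of $[0,d]$ with a minimum and a maximum. In their examples all these dimensions agree on every microset. To study how the dimensions interact, write
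\[
\Dim E=(\hd E,\ \lb E,\ \pd E,\ \ub E),\qquad \D(F)=\{\Dim E:E\in\G_F\}.
\]
For $0\le a\le b\le d$, let $\va=(a,a,a,a)$, $\vb=(b,b,b,b)$ and
\[
S(a,b)=\{(h,\ell,p,u)\in[a,b]^4: h\le \ell\le u\text{ and }h\le p\le u\}.
\]
The two extremal theorems give
\begin{equation}\label{eq:nec}
\{\va,\vb\}\subseteq\D(F)\subseteq S(a,b),\qquad\text{where } a=\ld F\text{ and } b=\ad F.
\end{equation}
Our second result says that among analytic sets there is no other restriction.

\begin{thm}\label{thm:joint}
An analytic set $D\subseteq[0,d]^4$ equals $\D(F)$ for some non-empty compact $F\subset\R^d$ if and only if $\{\va,\vb\}\subseteq D\subseteq S(a,b)$ for some $a\le b$.

Moreover, an arbitrary set $T\subseteq[0,d]^3$ equals $\{(\hd E,\lb E,\ub E):E\in\G_F\}$ for some non-empty compact $F\subset\R^d$ if and only if $T$ is analytic and, for some $a\le b$,
\[
\{(a,a,a),(b,b,b)\}\subseteq T\subseteq\{(h,\ell,u):a\le h\le\ell\le u\le b\}.
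\]
\end{thm}

The main theorem of \cite{BEK} is the case where $T$ lies on the diagonal. For packing dimension, \cite{BEK} shows that every analytic set with a minimum and a maximum occurs, and leaves the converse open; see the introduction and Problem 5.3 of that paper. The converse turns out to be false. The correct class is $\Stwo$, the projections of coanalytic sets.

\begin{thm}\label{thm:four}
Let $\Delta_{\mathrm H},\underline\Delta_{\mathrm B},\Delta_{\mathrm P},\overline\Delta_{\mathrm B}\subseteq[0,d]$. There is a non-empty compact set $F\subset\R^d$ such that these are, respectively, the sets of Hausdorff, lower box, packing and upper box dimensions of the members of $\G_F$ if and only if
\begin{enumerate}
\item the four sets have a common minimum and a common maximum, and
\item $\Delta_{\mathrm H}$, $\underline\Delta_{\mathrm B}$ and $\overline\Delta_{\mathrm B}$ are analytic and $\Delta_{\mathrm P}$ is $\Stwo$.
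\end{enumerate}
\end{thm}

Not every $\Stwo$ set is analytic. Furthermore, there is a non-measurable $\Stwo$ subset of $[0,1]$ if $V=L$, while all $\Stwo$ sets are Lebesgue measurable under Martin's axiom together with the negation of the continuum hypothesis; see \cite[Chapters 25 and 26]{Je}. This gives the following corollary.

\begin{cor}
There is a compact set $F\subset\R$ for which $\{\pd E:E\in\G_F\}$ is not analytic. If ZFC is consistent, then it does not decide whether $\{\pd E:E\in\G_F\}$ is Lebesgue measurable for every compact $F\subset\R$.
\end{cor}

Several ideas in the proofs come from earlier work. The minimisation in Section \ref{sec:small} is a grid-free version of Furstenberg's pigeonholing and of its dual in \cite{BOR}. Planting a dense sequence from a compact family inside one set is a device from \cite{CR,FHKY}. From \cite{BEK} we take the use of long blocks of balanced digit sequences with two extreme densities, and the parametrisation of an analytic set by limits along the Cantor space. That packing dimension is not a Borel function of a compact set was discovered by Mattila and Mauldin \cite{MM}. The new ingredient is a labelled tree of cubes. It separates the four dimensions, and it makes the trace of a microset on the boundary of the unit cube negligible.

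\section{Preliminaries}

\subsection{Dimensions}
Cubes are closed and parallel to the axes, and $X=[0,1]^d$. Outside Section \ref{sec:small} we use the maximum norm. Let $N_r(E)$ be the least number of cubes of side $r$ which cover $E$. The \emph{lower dimension} $\ld F$ is the supremum of the $t\ge0$ for which there is $c>0$ with
\[
N_r(F\cap B(x,R))\ge c(R/r)^t\qquad\text{for all $x\in F$ and $0<r<R<1$}.
\]
The \emph{Assouad dimension} $\ad F$ is the infimum of the $t$ for which the reverse inequality holds with some $c$. Neither depends on the norm. The \emph{packing pre-measure} $\mathcal P_0^s(E)$ is the limit as $\delta\to0$ of the supremum of $\sum_i(2r_i)^s$ over disjoint families of balls $B(x_i,r_i)$ with $x_i\in E$ and $r_i\le\delta$. It dominates the packing measure $\mathcal P^s(E)$, and if it is finite then $\ub E\le s$. We refer to \cite{Fa} for the remaining dimensions.

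The vector $\Dim E$ is monotone in $E$, coordinate by coordinate, and invariant under homotheties. All its coordinates except the second are finitely stable, and
\begin{equation}\label{eq:union}
\lb(A\cup Z)\le\max\{\lb A,\ \ub Z\}.
\end{equation}
We will use the following standard fact \cite[Proposition 2.3]{Fa}. If $\mu$ is a finite Borel measure, $E$ is a Borel set with $\mu(E)>0$, and $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge t$ for all $x\in E$, then $\hd E\ge t$. The same holds with $\limsup$ and $\pd E$.

\subsection{Microsets}
For a cube $W$, let $T_W$ be the homothety of positive ratio taking $W$ onto $X$. A \emph{microset} of $F$ is a limit, in the Hausdorff metric, of non-empty sets $T_{W_i}(F)\cap X$, where the cubes $W_i$ have sides $r_i\le1$. Its \emph{scaling sequence} is $(1/r_i)$. The \emph{gallery} $\G_F$ consists of the microsets which meet $\inte X$. It is the intersection of a closed and an open subset of the space $\mathcal K(X)$ of non-empty compact subsets of $X$.

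By \cite[Theorem 2.4]{FHKY}, we have $\ad F=\max_{E\in\G_F}\hd E=\max_{E\in\G_F}\ad E$. Together with \eqref{eq:FHKY} and the usual inequalities between dimensions, this gives \eqref{eq:nec}. We also note that, for compact sets,
\begin{equation}\label{eq:sandwich}
\text{if $Y_i\to Y$ and $Y_i\cap X\to E$, then } Y\cap\inte X\subseteq E\subseteq Y\cap X .
\end{equation}

\subsection{Analytic and $\Stwo$ sets}
Our reference here is \cite{Ke}. Let $\Baire=\{0,1,2,\dots\}^{\N}$, and write $z|k$ for the first $k$ terms of a sequence $z$. The non-empty analytic sets are the continuous images of $\Baire$. A set $P\subseteq[a,b]$ is $\Stwo$ if it is the projection of a coanalytic subset of $[a,b]\times\Baire$. Pulling this subset back by a continuous surjection $\Baire\to[a,b]\times\Baire$, we find a continuous map $f\colon\Baire\to[a,b]$ and a closed set $\Gamma\subseteq\Baire\times\Baire$ such that
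\begin{equation}\label{eq:sigma}
P=\{f(z):\Gamma_z=\emptyset\},\qquad\text{where }\Gamma_z=\{y:(z,y)\in\Gamma\}.
\end{equation}

\begin{prop}\label{prop:nec}
The conditions in Theorems \ref{thm:joint} and \ref{thm:four} are necessary.
\end{prop}

\begin{proof}
In view of \eqref{eq:nec}, only the complexity of the sets is at issue. Mattila and Mauldin \cite{MM} proved that the Hausdorff and box dimensions are Borel functions on $\mathcal K(X)$, and that packing dimension is measurable with respect to the $\sigma$-algebra generated by the analytic sets. Images of the Borel set $\G_F$ under Borel maps are analytic. The set $\{(E,\pd E):E\in\G_F\}$ belongs to the $\sigma$-algebra generated by the analytic subsets of $\mathcal K(X)\times\R$. It is therefore $\Stwo$, and so is its projection.
\end{proof}

\section{Lower dimension and measures on microsets}\label{sec:small}

The idea is to take a net in a sparse part of $F$ and magnify a ball in which the net has almost the least possible density.

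\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix $n\in\N$ and let $t=s+1/n$. As $t>\ld F$, there are $x\in F$ and $0<\delta<R'<1$ such that every $\delta$-separated subset of $F\cap B(x,R')$ has at most $\frac12n^{-2t}(R'/\delta)^t$ points. Put $R=R'/n$ and let $A$ be a maximal $\delta$-separated subset of $F\cap B(x,R)$. Then
\[
1\le\#A\le\tfrac12\Big(\frac{R}{n\delta}\Big)^t,
\]
and in particular $R\ge\delta$. Consider all balls $B(y,\rho)\subseteq B(x,R)$ with $y\in F$ and $\rho\ge\delta$, and put
\[
\Theta(y,\rho)=\rho^{-t}\,\#(A\cap B(y,\rho)).
\]
Every such ball meets $A$, so $\Theta(y,\rho)\ge\rho^{-t}\ge R^{-t}$. We may therefore choose one of them, $B(y_n,\rho_n)$, with $\Theta(y_n,\rho_n)\le(1+1/n)\inf\Theta$. Then
\[
\rho_n^{-t}\le\Theta(y_n,\rho_n)\le2\Theta(x,R)\le(n\delta)^{-t},
\]
so $n\delta\le\rho_n\le1/n$.

Let $S_n(z)=(z-y_n)/\rho_n$ and $E_n=S_n(F)\cap B(0,1)$, and let $\mu_n$ be the uniform probability measure on $S_n(A)\cap B(0,1)\subseteq E_n$. If $z\in E_n$ and $1/n\le r\le1-\|z\|$, then $S_n^{-1}(B(z,r))$ is one of the balls considered above. Hence
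\begin{equation}\label{eq:approx}
\mu_n(B(z,r))\ge(1+1/n)^{-1}r^{s+1/n}.
\end{equation}

Pass to a subsequence along which $E_n\to E$ and $\mu_n\to\mu$ weakly. Then $E$ is a centred microset and $\mu$ is a probability measure on $E$. Let $z\in E$ and $0<r'<r\le1-\|z\|$, and choose $z_n\in E_n$ with $z_n\to z$. For large $n$, the ball $B(z_n,r')$ lies in $B(z,r)$ and \eqref{eq:approx} applies to it. Since $B(z,r)$ is closed,
\[
\mu(B(z,r))\ge\limsup_n\mu_n(B(z,r))\ge(r')^s .
\]
Letting $r'\to r$ proves \eqref{eq:anti}.

Finally, let $\theta=2/C<1$ and let $E'$ be a limit of $\theta^{-1}S_n(F)\cap B(0,1)$ along a further subsequence. This is a centred microset with $\theta E'\subseteq E\cap B(0,\theta)$. If the balls $B(x_i,r_i)$ are disjoint, centred in $E'$ and sufficiently small, then \eqref{eq:anti} applies to the balls $B(\theta x_i,\theta r_i)$. Thus $\sum_i(\theta r_i)^s\le1$, and so $\mathcal P^s_0(E')\le C^s$.
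\end{proof}

To see that the number $2$ is sharp, use the Euclidean norm and let $0<s<d$. Let $F$ be the self-similar set generated by the homotheties of ratio $c=2^{-d/s}$ which fix the vertices of $X$, so that $\ld F=s$. For a strongly separated self-similar set of dimension $s$ there is $r_0>0$ such that $\mathcal P^s(F\cap B(x,r))\ge(2r)^s$ for all $x\in F$ and $r\le r_0$; see \cite{Ol}. By self-similarity, every centred microset $E$ contains $r^{-1}(F-x)\cap\inte B(0,1)$ for some $x\in F$ and $r\in[cr_0,r_0]$. Therefore $\mathcal P_0^s(E)\ge\mathcal P^s(E)\ge2^s$.

\section{Labelled trees of cubes}

From now on we fix $0\le a\le b\le d$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$.

For $s\in[0,d]$, let $J_s=\{1\}\cup\{i\in\N:\lfloor is/d\rfloor>\lfloor(i-1)s/d\rfloor\}$. Among any $n$ consecutive positive integers there are $ns/d+O(1)$ elements of $J_s$. Let $\mathcal C(s,n)$ be the family of cubes
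\[
\sum_{i=1}^n2^{-i}e_i+2^{-n}X,\qquad e_i\in\{0,1\}^d,\quad e_i=e_{i-1}\text{ whenever }i\notin J_s .
\]
Next we mark $2^d+2$ subcubes of $X$ of side $1/8$. The $2^d$ corner cubes get the label $0$, the cube $[2/8,3/8]^d$ gets the label $1$, and $[4/8,5/8]^d$ gets the label $2$. For $n\ge4$, the \emph{pattern} $\Pi(s,n)$ is obtained by scaling a copy of $\mathcal C(s,n-3)$ into each marked cube. Its members are dyadic cubes of side $2^{-n}$, and each inherits the label of the marked cube containing it. The following properties are immediate.
\begin{itemize}
\item[(P1)] Each label is carried by $\asymp2^{sn}$ members. A dyadic cube of side $2^{-i}$, $0\le i\le n$, which contains a member contains $\asymp2^{s(n-i)}$ members.
\item[(P2)] Every vertex of $X$ lies in a member labelled $0$. Members labelled $1$ or $2$ are at distance at least $1/4$ from $\partial X$.
\item[(P3)] Members with different labels are at distance at least $1/8$ from each other.
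\end{itemize}

A \emph{word} is a finite string over $\{0,1,2\}$, and a \emph{rule} is a map $\sigma$ from the set of words to $\{a,b\}$. With the product topology, the rules form a compact metrisable space. A rule and a sequence of integer \emph{depths} $n_k\ge4$ define a tree of cubes as follows. Generation $0$ consists of $X$, which carries the empty word. The children of a cube $Q$ of generation $k-1$ with word $w$ are the images under $T_Q^{-1}$ of the members of $\Pi(\sigma(w),n_k)$. A child with label $i$ carries the word $wi$. Thus the cubes of generation $k$ are dyadic cubes of side $2^{-L_k}$, where $L_k=n_1+\dots+n_k$.

Let $K_Q$ be the compact set of limit points of the infinite descending chains starting at $Q$. We call $K=K_X$ the \emph{limit set}.

\begin{lma}\label{lma:geom}
\textup{(i)} Let $Q$ have word $w$. For every $j$, each vertex of $Q$ lies in a descendant with word $w0^j$. In particular, the vertices belong to $K_Q$. Every descendant which meets $\partial Q$ has a word of the form $w0^j$.

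\textup{(ii)} Cubes of generation $k$ with different words are at distance at least $2^{-L_{k-1}-3}$.
\end{lma}

\begin{proof}
Part (i) follows from (P2) by induction. For (ii), let $j\le k$ be the first position where the words differ, and consider the two ancestors in generation $j$. If they have the same parent, use (P3). Otherwise their parents have disjoint interiors. One of the two ancestors has a non-zero label, so by (P2) it is at distance at least $2^{-L_{j-1}-2}$ from the boundary of its parent.
\end{proof}

For a word $w$ of length $k\ge1$, put
\[
m(w)=\frac1{L_k}\sum_{i=1}^kn_i\,\sigma(w|(i-1))\in[a,b].
\]
Let $I$ be a finite non-empty set of words. An \emph{$I$-set} is a finite union of translates of sets $K_Q$, where the set of words of the cubes $Q$ used is exactly $I$. Let $[I]\subseteq\{0,1,2\}^\N$ be the set of sequences with a prefix in $I$, and let $M_I(k)=\max_{\omega\in[I]}m(\omega|k)$.

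\begin{lma}\label{lma:dim}
Suppose that $k/L_k\to0$ and $L_{k+1}/L_k\to1$. Then every $I$-set $Y$ satisfies
\begin{align*}
\hd Y&=\sup_{\omega\in[I]}\liminf_{k\to\infty}m(\omega|k),&\lb Y&=\liminf_{k\to\infty}M_I(k),\\
\pd Y&=\sup_{\omega\in[I]}\limsup_{k\to\infty}m(\omega|k),&\ub Y&=\limsup_{k\to\infty}M_I(k).
\end{align*}
\end{lma}

\begin{proof}
Let $\mathcal Q_k$ be the family of generation $k$ descendants of the translated cubes which define $Y$. By (P1), for $\omega\in[I]$ the number of members of $\mathcal Q_k$ with word $\omega|k$ is
\begin{equation}\label{eq:count}
2^{L_km(\omega|k)+O(k)}=2^{L_k(m(\omega|k)+o(1))},
\end{equation}
uniformly in $\omega$. There are only $3^k=2^{o(L_k)}$ words of length $k$. Each member of $\mathcal Q_k$ meets $Y$, and a cube of side $2^{-L_k}$ meets boundedly many members. Hence $N_{2^{-L_k}}(Y)=2^{L_k(M_I(k)+o(1))}$. As $L_{k+1}/L_k\to1$, this gives both box dimensions.

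Fix $\omega\in[I]$ and one of the defining cubes whose word is a prefix of $\omega$. Descend from it at random, at each step choosing uniformly among the children with the label prescribed by $\omega$. Let $\mu$ be the law of the limit point. All eligible cubes of a given generation are equally likely, so
\[
\mu(B(x,2^{-L_k}))=2^{-L_k(m(\omega|k)+o(1))}
\]
for all $x$ in the support of $\mu$. This gives the lower bounds for $\hd Y$ and $\pd Y$.

For the upper bounds, let $U_k(t)$ be the union of the members of $\mathcal Q_k$ whose word $w$ satisfies $m(w)\le t$. There are at most $2^{L_k(t+o(1))}$ of them. If $t$ exceeds the claimed value of $\hd Y$, then $Y\subseteq\bigcap_n\bigcup_{k\ge n}U_k(t)$, and this set has zero $t'$-dimensional Hausdorff measure for all $t'>t$. If $t$ exceeds the claimed value of $\pd Y$, then $Y\subseteq\bigcup_n\bigcap_{k\ge n}U_k(t)$, which is a countable union of sets of upper box dimension at most $t$.
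\end{proof}

The \emph{standard depths} are $n_k=k+3$. With these depths we write $K(\sigma)$ for the limit set and $\Dim_\sigma(I)$ for the vector $\Dim Y$ of any $I$-set $Y$. Let $\mathcal V(\sigma)$ be the set of all the vectors $\Dim_\sigma(I)$.

\begin{defn}
A rule $\sigma$ is \emph{guarded} if, for the standard depths,
\begin{itemize}
\item[(G1)] $m(w0^j)\to a$ as $j\to\infty$ for every word $w$, and
\item[(G2)] $\Dim_\sigma(I0^j)=\Dim_\sigma(I)$ for all $I$ and $j$, where $I0^j=\{w0^j:w\in I\}$.
\end{itemize}
\end{defn}

Informally, the faces of each cube carry no dimension above $a$, while each of its corners carries all of its dimensions.

\section{Microsets of limit sets}

We first compute the dimensions of two kinds of microset. We then build a set which has essentially no others.

\begin{lma}\label{lma:window}
Let $\sigma$ be guarded and let $Y$ be an $I'$-set for $\sigma$ and the standard depths, for some $I'$. If $W$ is a cube and $\emptyset\ne Y\cap\inte W\subseteq E\subseteq Y\cap W$, then $\Dim E\in\mathcal V(\sigma)$.
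\end{lma}

\begin{proof}
Passing to descendants, we may assume that the translated cubes defining $Y$ are all strictly smaller than $W$. Let $\mathcal Q$ consist of those which meet $\inte W$. Let $I$ be the set of their words and $Y'\subseteq Y$ the $I$-set they define.

Each $Q\in\mathcal Q$ has a vertex in $\inte W$. Indeed, in each coordinate, a closed interval which meets a longer open interval has an endpoint in it. By Lemma \ref{lma:geom}(i), for large $j$ the set $Y\cap\inte W$ contains an $I0^j$-set. Now (G2) gives $\Dim E\ge\Dim_\sigma(I)$.

A defining cube $Q\notin\mathcal Q$ can meet $W$ only in $\partial Q$. By Lemma \ref{lma:geom}(i), \eqref{eq:count} and (G1), we have $\ub(K_Q\cap\partial Q)\le a$. So $E\subseteq Y'\cup Z$ with $\ub Z\le a$. All four dimensions of $Y'$ are at least $a$. Finite stability and \eqref{eq:union} therefore give $\Dim E\le\Dim Y'=\Dim_\sigma(I)$.
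\end{proof}

\begin{lma}\label{lma:deep}
Let $K$ be the limit set for any rule and depths, and let $E=\lim_iT_{W_i}(K)\cap X\in\G_K$, where $W_i$ has side $r_i$. Suppose that there are $s\in\{a,b\}$ and integers $g=g(i)\ge1$ such that
\[
r_i2^{L_g}\to\infty,\qquad\sup_ir_i2^{L_{g-1}}<\infty,
\]
and the rule takes the value $s$ on the word of every cube of generation $g-1$ which meets $W_i$. Then $\Dim E=(s,s,s,s)$.
\end{lma}

\begin{proof}
From each cube of generation $g$ whose parent meets $W_i$, take the vertex with least coordinates. Let $A_i\subseteq K$ be the set of these vertices. Given $2^{-L_g}\le\rho\le2^{-L_{g-1}}$, we apply (P1) to the dyadic cubes with side in $(\rho/2,\rho]$. This shows that $\#(A_i\cap B(x,\rho))\lesssim(2^{L_g}\rho)^s$ for all $x\in\R^d$, and that the reverse estimate holds for $x\in K\cap W_i$. Put
\[
\nu_i=(r_i2^{L_g})^{-s}\sum_{y\in A_i}\delta_{T_{W_i}(y)} .
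\]
By the assumptions on $r_i$, there is $\rho_0>0$ such that the following holds for each $\rho\in(0,\rho_0]$ and all large $i$. We have $\nu_i(B(x,\rho))\lesssim\rho^s$ for all $x$, and $\nu_i(B(x,\rho))\gtrsim\rho^s$ for $x\in T_{W_i}(K)\cap X$.

Hence a subsequence of $(\nu_i)$ converges vaguely to a Radon measure $\nu$ such that, for $\rho<\rho_0$,
\[
\nu(B(x,\rho))\lesssim\rho^s\quad(x\in\R^d),\qquad\nu(B(x,\rho))\gtrsim\rho^s\quad(x\in E).
\]
The second estimate gives $\ub E\le s$. It also shows that the restriction of $\nu$ to $\inte X$ is non-zero, because $E$ meets $\inte X$. This restriction is carried by $E$, so the first estimate gives $\hd E\ge s$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\mathfrak S$ be a non-empty compact set of guarded rules. There is a compact set $F\subseteq X$ such that
\[
\{\va,\vb\}\cup\{\Dim K(\sigma):\sigma\in\mathfrak S\}\ \subseteq\ \D(F)\ \subseteq\ \{\va,\vb\}\cup\bigcup_{\sigma\in\mathfrak S}\mathcal V(\sigma).
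\]
Every vector on the left is attained by a member of $\G_F$ whose scaling sequence tends to infinity.
\end{prop}

\begin{proof}
Choose $\sigma_1,\sigma_2,\ldots\in\mathfrak S$ so that every element of $\mathfrak S$ is a subsequential limit. We define a tree whose generations come in consecutive rounds. Round $j$ consists of the following, in order.
\begin{itemize}
\item One \emph{thin} generation, made with the pattern $\Pi(a,j^3+3)$.
\item One \emph{thick} generation, made with the pattern $\Pi(b,j+3)$.
\item Then $j$ \emph{active} generations. The $c$th of these is made by placing $\Pi(\sigma_j(w'),c+3)$ in each cube of the preceding generation, where $w'$ consists of the last $c-1$ letters of the word of that cube.
\end{itemize}
Thus the active generations copy the first $j$ generations of $K(\sigma_j)$. Let $F$ be the limit set, and write $F_Q$ in place of $K_Q$.

If generation $k$ is in round $j$, then $k=O(j^2)$, $L_k\gtrsim j^4$ and $n_{k+1}=O(j^3)$. The generations up to $k$ which are not thin have total depth $O(j^3)$. So Lemma \ref{lma:dim} applies and $m(\omega|k)\to a$ uniformly in $\omega$. Hence $\Dim F_Q=\va$ for every $Q$.

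For the second inclusion, let $E=\lim_iT_{W_i}(F)\cap X\in\G_F$, where $W_i$ has side $r_i$. We pass to subsequences without comment. If $r_i\to r>0$, then $W_i$ converges to a cube $W$. By \eqref{eq:sandwich}, $T_W(F_Q)\subseteq E\subseteq T_W(F)$ for some $Q$, and so $\Dim E=\va$.

Suppose now that $r_i\to0$, and define $k=k(i)\to\infty$ by $2^{-L_k}<r_i\le2^{-L_{k-1}}$. By a diagonal argument we may assume that $r_i2^{L_{k+e}}$ converges in $[1,\infty]$ for every integer $e\ge0$.

\textbf{Case 1}: one of these limits is infinite. Take the least such $e$ and put $g=k+e$. Then $r_i2^{L_g}\to\infty$ and $r_i2^{L_{g-1}}$ is bounded, so $n_g\to\infty$. If generation $g$ is thin or thick, the rule is constant on words of length $g-1$. If it is active, then $n_{g-1}=n_g-1\to\infty$, and hence $r_i2^{L_{g-2}}\to0$. By Lemma \ref{lma:geom}(ii), for large $i$ all cubes of generation $g-1$ which meet $W_i$ then have the same word. Either way Lemma \ref{lma:deep} applies, and $\Dim E\in\{\va,\vb\}$.

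\textbf{Case 2}: all the limits are finite. Then $n_{k+e}$ is bounded in $i$ for each $e\ge1$. The depths of thin and thick generations tend to infinity. So, for each $e$ and all large $i$, the generations $k+1,\dots,k+e$ are active, and they lie in a single round $j(i)$. We may assume that generation $k+1$ is the $(c+1)$th active generation of its round for a fixed $c\ge0$, and that $\sigma_{j(i)}\to\sigma\in\mathfrak S$.

The cubes $Q$ of generation $k$ which meet $W_i$ have side comparable to $r_i$. We may thus assume that their number is constant, that their images under $T_{W_i}$ converge, and that the last $c$ letters of their words do not depend on $i$. Fix one of them and let $w'$ be these $c$ letters. For each $e$ and all large $i$, the first $e$ generations below $Q$ are homothetic to the first $e$ generations below a cube with word $w'$ in the tree of $K(\sigma)$. Hence $Y_i=\bigcup_QT_{W_i}(F_Q)$ converges to a homothetic image of an $I'$-set for $\sigma$ and the standard depths, where $I'$ is the set of the words $w'$. Since $T_{W_i}(F)\cap X=Y_i\cap X$, it follows from \eqref{eq:sandwich} and Lemma \ref{lma:window} that $\Dim E\in\mathcal V(\sigma)$.

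It remains to prove the first inclusion. If $W$ is a cube of the tree, then $T_W(F)$ meets $[2/8,3/8]^d$, so limits along such cubes lie in $\G_F$. Let $W_j$ belong to the generation just before the thin, respectively thick, generation of round $j$. By Lemma \ref{lma:deep}, any subsequential limit has dimension vector $\va$, respectively $\vb$. Finally, given $\sigma\in\mathfrak S$, let $W_j$ belong to the thick generation of round $j$, and take a limit $E$ along a subsequence with $\sigma_j\to\sigma$. Then $E$ contains $K(\sigma)$ and is covered by $3^d$ translates of $K(\sigma)$. Hence $\Dim E=\Dim K(\sigma)$.
\end{proof}

\section{Obtainable dimension vectors in a gallery}

We now construct the rules to which Proposition \ref{prop:glue} will be applied. All depths in this section are standard. The data are a continuous map $q=(h,\ell,p,u)\colon\Baire\to S(a,b)$ and a closed set $\Gamma\subseteq\Baire\times\Baire$, which may be empty. From them we define a rule $\sigma_\xi$ for each $\xi\in\{0,1\}^\N$.

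The letter $0$ will mean waiting. Sequences which avoid the letter $2$ will produce the values $h$ and $p$. The letter $2$ triggers a temporary burst of growth, which is seen by the box dimensions. Packing dimension sees the bursts only if they recur along a single sequence, and for this the sequence must spell out a point of a section of $\Gamma$.

Write $\xi|k=0^{z_1}1\cdots0^{z_r}10^c$ with $r,c\ge0$, and put $z^k=(z_1,\dots,z_r,0,0,\dots)$. Then $z^k$ converges to a point $z=z(\xi)\in\Baire$, and every point of $\Baire$ arises in this way.

For $t\in[a,b]$, let $[t]_k=b$ if $a+(b-a)\{k\sqrt2\}<t$, and let $[t]_k=a$ otherwise. Here $\{\cdot\}$ is the fractional part. Note that $[t]_k$ is non-decreasing in $t$. Uniform distribution of $\{k\sqrt2\}$ and summation by parts give
\begin{equation}\label{eq:equi}
\sum_{i=1}^kn_i[t]_i=tL_k+o(L_k)\qquad\text{uniformly in }t\in[a,b].
\end{equation}
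Let $k_0=0$ and $k_j=2^{j^2}$ for $j\ge1$. For $k$ in the block $(k_{j-1},k_j]$, put
\[
(\varphi_k,\psi_k)=\begin{cases}(h(z^j),\ell(z^j))&\text{if $j$ is odd,}\\ (p(z^j),u(z^j))&\text{if $j$ is even,}\end{cases}
\]
so that $\varphi_k\le\psi_k$. Let
\[
\Phi_k=\frac1{L_k}\sum_{i=1}^kn_i[\varphi_i]_i,\qquad\Psi_k=\frac1{L_k}\sum_{i=1}^kn_i[\psi_i]_i .
\]
We have $L_{k_{j-1}}/L_{k_j}\to0$. So, by \eqref{eq:equi}, for $k$ in the $j$th block $\Phi_k$ is within $o(1)$ of a convex combination of $\varphi_{k_{j-1}}$ and $\varphi_{k_j}$, and $\Phi_{k_j}=\varphi_{k_j}+o(1)$. The same applies to $\Psi_k$. Since $q(z^j)\to q(z)$, $h\le p$ and $\ell\le u$, we obtain
\begin{equation}\label{eq:lims}
\Big(\liminf_k\Phi_k,\ \liminf_k\Psi_k,\ \limsup_k\Phi_k,\ \limsup_k\Psi_k\Big)=q(z).
\end{equation}

Call a finite or infinite string over $\{0,1,2\}$ \emph{free} if it has no letter $2$. Otherwise let $i_0<i_1<\cdots$ be the positions of its letters $2$. For $r\ge1$, let $y_r$ be the number of letters $1$ between positions $i_{r-1}$ and $i_r$. We say that the string \emph{spells} $y_1,y_2,\dots$. The position $i_r$ is \emph{successful} if $r=0$, or if there is $(z',y')\in\Gamma$ with
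\[
z'|r=z^{i_r}|r\qquad\text{and}\qquad y'|r=(y_1,\dots,y_r).
\]
For a word $w$ of length $k-1$, define
\[
\sigma_\xi(w)=\begin{cases}[\varphi_k]_k&\text{if $w$ is free and ends with $1$,}\\
[\psi_k]_k&\text{if $w$ has a successful position $i$ with $k\le i^2$,}\\
a&\text{otherwise.}\end{cases}
\]
Each value $\sigma_\xi(w)$ depends on finitely many terms of $\xi$. Hence $\mathfrak S(q,\Gamma)=\{\sigma_\xi:\xi\in\{0,1\}^\N\}$ is compact.

For $\omega\in\{0,1,2\}^\N$, the definition gives the following three facts. In the first we use that $L_{\lceil\sqrt k\rceil}=o(L_k)$.
\begin{itemize}
\item[(A)] Always $m(\omega|k)\le\Psi_k$. If position $\lceil\sqrt k\rceil$ of $\omega$ is successful, then $m(\omega|k)=\Psi_k+o(1)$, uniformly in $\omega$.
\item[(B)] If $\omega$ is free, then $m(\omega|k)\le\Phi_k$. If in addition $\omega$ ends with $111\cdots$, then $m(\omega|k)=\Phi_k+o(1)$.
\item[(C)] If $\omega$ is not free and has no successful position beyond $i$, then $\sigma_\xi(\omega|(k-1))=a$ for all $k>i^2$.
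\end{itemize}
The rule is eventually equal to $a$ along $w000\cdots$, so (G1) holds. If $w$ is free and $k$ is large, then $w$ has an extension whose first letter $2$ is at position $\lceil\sqrt k\rceil$. By (A),
\begin{equation}\label{eq:free}
M_{\{w\}}(k)=\Psi_k+o(1)\qquad\text{for every free word }w.
\end{equation}

\begin{lma}\label{lma:analytic}
If $\Gamma=\emptyset$, then $\sigma_\xi$ is guarded, $\Dim K(\sigma_\xi)=q(z)$ and $\mathcal V(\sigma_\xi)=\{\va,q(z)\}$.
\end{lma}

\begin{proof}
Only the first letter $2$ is successful. By (C), if $w$ is not free, then $m(\omega|k)\to a$ uniformly over the extensions $\omega$ of $w$. So, by Lemma \ref{lma:dim}, $\Dim_{\sigma_\xi}(I)=\va$ if $I$ contains no free word. If $I$ contains a free word, for example the empty word, then (A), (B), \eqref{eq:lims} and \eqref{eq:free} give $\Dim_{\sigma_\xi}(I)=q(z)$. Appending zeros does not affect whether a word is free, so (G2) holds.
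\end{proof}

\begin{lma}\label{lma:packing}
Let $q=(a,a,f,b)$, where $f\colon\Baire\to[a,b]$ is continuous. Then $\sigma_\xi$ is guarded,
\[
\Dim K(\sigma_\xi)=\begin{cases}(a,a,f(z),b)&\text{if }\Gamma_z=\emptyset,\\ (a,a,b,b)&\text{if }\Gamma_z\ne\emptyset,\end{cases}
\]
and $\mathcal V(\sigma_\xi)\subseteq\{\va,\ (a,a,a,b),\ (a,a,b,b),\ \Dim K(\sigma_\xi)\}$.
\end{lma}

\begin{proof}
By (A) and \eqref{eq:lims}, every $I$-set has Hausdorff and lower box dimension $a$. The other two dimensions are finitely stable, so it is enough to compute them for a $\{w\}$-set $Y$.

If $w$ is free, put $\mathcal Y(w)=\Baire$. Otherwise, suppose that $w$ spells $y_1,\dots,y_r$, where $r\ge0$, and has $c$ letters $1$ after its last letter $2$. Then put
\[
\mathcal Y(w)=\{y'\in\Baire:y'|r=(y_1,\dots,y_r)\text{ and }y'_{r+1}\ge c\}.
\]
In both cases $\mathcal Y(w)$ is the set of infinite sequences which are spelled by extensions of $w$.

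\emph{Packing dimension.} Suppose that $y\in\mathcal Y(w)\cap\Gamma_z$. Extend $w$ to a sequence $\omega$ which spells $y$. By inserting zeros, we can put each new letter $2$ at any sufficiently late position. Choose each new position $i_n$ so that $z^{i_n}|n=z|n$ and $i_n=\lceil\sqrt{k_j}\rceil$ for some even $j$. All these positions are successful, and $\Psi_{k_j}\to b$ along even $j$. By (A), $\limsup_km(\omega|k)=b$, and so $\pd Y=b$.

Conversely, an extension of $w$ with infinitely many successful positions spells some $y\in\mathcal Y(w)$. Since $z^i\to z$, the points of $\Gamma$ which witness these successes converge to $(z,y)$. As $\Gamma$ is closed, $y\in\Gamma_z$. So if $\mathcal Y(w)\cap\Gamma_z=\emptyset$, then (C) shows that $m(\omega|k)\to a$ for every extension $\omega$ which is not free. In this case, by (B), $\pd Y=f(z)$ if $w$ is free and $\pd Y=a$ if it is not.

\emph{Upper box dimension.} If $w$ is free, then $\ub Y=b$ by \eqref{eq:free}. Otherwise let $r$ be as above, and choose $i^*$, larger than the length of $w$, such that $z^i|(r+1)=z|(r+1)$ for all $i\ge i^*$. Consider the condition
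\begin{equation}\label{eq:star}
\text{there is $(z',y')\in\Gamma$ with $z'|(r+1)=z|(r+1)$ and $y'\in\mathcal Y(w)$.}
\end{equation}
If it holds, then for every large $k$ we can extend $w$ so that its next letter $2$ is at position $\lceil\sqrt k\rceil$ and the extension spells $y'|(r+1)$. That position is successful, so $\ub Y=b$ by (A). If \eqref{eq:star} fails, then no extension of $w$ has a successful position beyond $i^*$, since a witness of that success would satisfy \eqref{eq:star}. Then $\ub Y=a$ by (C).

Appending zeros to $w$ changes neither its freeness, nor $r$, nor $\mathcal Y(w)$. This proves (G2). Every free word gives the stated vector $\Dim K(\sigma_\xi)$, which dominates all of $\mathcal V(\sigma_\xi)$. Every other word gives one of $\va$, $(a,a,a,b)$ and $(a,a,b,b)$. These three vectors are totally ordered, and the claim about $\mathcal V(\sigma_\xi)$ follows.
\end{proof}

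\begin{thm}\label{thm:master}
Let $D$ be analytic with $\{\va,\vb\}\subseteq D\subseteq S(a,b)$. Let $P$ be either empty or a $\Stwo$ set with $\{a,b\}\subseteq P\subseteq[a,b]$. Then there is a compact set $F\subseteq[0,1]^d$ with
\[
\D(F)=D\cup\{(a,a,p,b):p\in P\}.
\]
Each of these vectors is attained by a member of $\G_F$ whose scaling sequence tends to infinity.
\end{thm}

\begin{proof}
Let $q\colon\Baire\to D$ be a continuous surjection and put $\mathfrak S_1=\mathfrak S(q,\emptyset)$. If $P=\emptyset$, put $\mathfrak S_2=\emptyset$. Otherwise take $f$ and $\Gamma$ as in \eqref{eq:sigma} and put $\mathfrak S_2=\mathfrak S((a,a,f,b),\Gamma)$. Apply Proposition \ref{prop:glue} to $\mathfrak S_1\cup\mathfrak S_2$. The map $\xi\mapsto z(\xi)$ is onto, and $a,b\in P$ when $P\neq\emptyset$. So, by Lemmas \ref{lma:analytic} and \ref{lma:packing}, both bounds for $\D(F)$ are equal to $D\cup\{(a,a,p,b):p\in P\}$.
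\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:joint} and \ref{thm:four}]
Necessity is Proposition \ref{prop:nec}. The first part of Theorem \ref{thm:joint} is Theorem \ref{thm:master} with $P=\emptyset$. The second part follows by taking $D=\{(h,\ell,u,u):(h,\ell,u)\in T\}$.

For Theorem \ref{thm:four}, let $a$ and $b$ be the common minimum and maximum. Take $P=\Delta_{\mathrm P}$ and
\[
D=\{(h,b,b,b):h\in\Delta_{\mathrm H}\}\cup\{(a,\ell,b,b):\ell\in\underline\Delta_{\mathrm B}\}\cup\{(a,a,a,u):u\in\overline\Delta_{\mathrm B}\}.
\]
This set is analytic, contains $\va$ and $\vb$, and lies in $S(a,b)$. For the set $F$ given by Theorem \ref{thm:master}, the four coordinate projections of $\D(F)$ are the four prescribed sets.
\end{proof}

\section{Further remarks and problems}

\subsection{The dimensions of the original set}
Question 7.1 of \cite{FHKY} asks whether $\hd F$ must lie in the closure of the set of Hausdorff dimensions of the members of $\G_F$ with unbounded scaling sequence. It need not, and a digit-restriction set with long alternating blocks, of the kind used in \cite{BEK}, already shows this. Our construction lets us prescribe all four dimensions of $F$ in such an example.

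Let $v\in S(a,b)$, and apply Lemma \ref{lma:analytic} with $q\equiv v$. The set $F=K(\sigma_\xi)$ has $\Dim F=v$. Its depths tend to infinity, so when $r_i\to0$ the argument of Case 1 in Proposition \ref{prop:glue} always applies. Hence every $E\in\G_F$ with unbounded scaling sequence has $\Dim E\in\{\va,\vb\}$.

\subsection{Joint ranges which are not analytic}
The argument of Proposition \ref{prop:nec} shows that $\D(F)$ is always $\Stwo$, and that it becomes analytic when the packing coordinate is deleted. Theorem \ref{thm:joint} describes all the analytic joint ranges, and Theorem \ref{thm:master} gives many others. We do not have a full description.

\begin{ques}
Which non-analytic subsets of $[0,d]^4$ are of the form $\D(F)$?
\end{ques}

\subsection{The endpoint for packing pre-measure}
The estimate \eqref{eq:anti} says nothing about balls centred on the unit sphere. This is why Theorem \ref{thm:small} requires $C>2$.

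\begin{ques}
Does every non-empty compact set of lower dimension $s$ have a centred microset $E$ with $\mathcal P_0^s(E)\le2^s$?
\end{ques}

\end{document}
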